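\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{defn}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\p}{\partial}
\newcommand{\om}{\omega}
\newcommand{\de}{\delta}
\newcommand{\e}{\varepsilon}
\newcommand{\I}{\infty}
\newcommand{\lec}{\lesssim}
\newcommand{\ol}{\overline}
\newcommand{\ti}{\widetilde}

\title[Scattering for the Zakharov system]{A short proof of scattering and
well-posedness for the Zakharov system at the critical space in dimensions $d\ge4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kato and Tsugawa proved that the Zakharov system in dimension $d\ge4$ is globally
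well-posed and scatters for small data of the critical regularity
$(k,l)=((d-3)/2,(d-4)/2)$, with the wave data in $\dot H^l$ or in $H^l$. We give a
short proof of this theorem. The lost derivative is recovered by inverting the
Laplacian at high frequency and applying the product rule in time. Each resulting
term is bounded by the inequalities of H\"older and Bernstein, and the only deeper
tool is the endpoint Strichartz estimate. The proof uses no Fourier transform in
time, no bilinear multiplier and no $U^p$--$V^p$ duality.
\end{abstract}

\maketitle

\section{Introduction}

The Zakharov system
\begin{equation}\label{Z}
 i\p_tu+\Delta u=nu,\qquad \p_t^2n-\Delta n=\Delta|u|^2,\qquad (t,x)\in\R\times\R^d,
\end{equation}
models Langmuir waves in a plasma. Put $\om:=\sqrt{-\Delta}$,
$n_\pm:=n\pm i\om^{-1}\p_tn$, and
\[
 L:=i\p_t+\Delta,\qquad L_\pm:=i\p_t\mp\om .
\]
The Cauchy problem for \eqref{Z} then takes the first order form
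\begin{equation}\label{redn}
 \begin{cases}
  Lu=(n_++n_-)u/2,\\
  L_\pm n_\pm=\pm\om|u|^2,\\
  (u,n_+,n_-)(0)=(u_0,n_{+0},n_{-0}).
 \end{cases}
\end{equation}
Its critical Sobolev exponents, in the sense of Ginibre, Tsutsumi and Velo
\cite{GTV}, are $(d-3)/2$ for $u$ and $(d-4)/2$ for $n_\pm$. The purpose of this
paper is to give a simple proof of the following theorem of Kato and Tsugawa
\cite{KaTs}.

\begin{thm}\label{main}
Let $d\ge4$, $k=(d-3)/2$ and $l=(d-4)/2$. Let $\cH^l$ be either $\dot H^l(\R^d)$ or
$H^l(\R^d)$. For sufficiently small data in $H^k\times\cH^l\times\cH^l$, the problem
\eqref{redn} is globally well-posed, and its solution scatters in that space as
$t\to+\I$ and as $t\to-\I$.
\end{thm}

\begin{rem}
In the variables of \eqref{Z}, the two choices of $\cH^l$ correspond to
$(n,\p_tn)\in\dot H^l\times\dot H^{l-1}$ and to $(n,\p_tn)\in H^l\times\om H^l$.
\end{rem}

Propositions \ref{wp} and \ref{scat} give the precise statement: existence,
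uniqueness without smallness, Lipschitz dependence, persistence of regularity and
scattering. Proposition \ref{V2} adds that these conclusions also hold in the
particular function spaces of \cite{KaTs}.

We recall the earlier work for $d\ge4$. Local well-posedness in a subcritical range
was obtained in \cite{GTV} by the Fourier restriction norm method. Three proofs at the
critical exponent are known to us. The one in \cite{KaTs} works in $U^2$ and $V^2$
type spaces, intersected with the endpoint Strichartz space, and combines their
duality theory with a case analysis of the modulations. Bejenaru, Guo, Herr and
Nakanishi \cite{BGHN} treated $d=4$ by the normal form of Guo and Nakanishi
\cite{GN}. This requires Coifman--Meyer type multiplier bounds and estimates for
cubic terms, and the transform has to be inverted to obtain scattering. Candy, Herr
and Nakanishi \cite{CHN} determined the sharp range of well-posedness for all
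$d\ge4$, and gave a shortcut for small data in their Section 5. Their results contain
the case $\cH^l=H^l$ of Theorem \ref{main} and go much further. In their estimates the
nonlinearities are decomposed by cutoffs in modulation and in temporal frequency.
For large data in $d=4$, see Candy and Nakanishi \cite{CN} and the references there.

The difficulty is a loss of derivatives in the two products which pair a Schr\"odinger
wave of low frequency $M$ with a factor of high frequency $N$. We remove it with two
identities. For the Schr\"odinger equation we use
\begin{equation}\label{idS}
 F=Lg-i\p_tg,\qquad g:=\Delta^{-1}F .
\end{equation}
For the wave equation we put $w:=\Delta^{-1}v$, so that $\bar v=\ol{Lw}+i\p_t\bar w$
and
\begin{equation}\label{idW}
 u\bar v=L_\pm(u\bar w)+u\,\ol{Lw}-i(\p_tu)\bar w\pm\om(u\bar w).
\end{equation}
In both cases the first term on the right is integrated exactly by the Duhamel
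operator. In the other terms $\Delta^{-1}$ gains $N^{-2}$, while the derivatives cost
only $N$ or $M^2$. The identities are exact and need no information on the space-time
Fourier support, so the resonance function never appears. They are used only inside
the proofs of two bilinear estimates. Hence the system stays quadratic, and one
contraction argument gives the solution together with its scattering, for both
choices of $\cH^l$.

Several ingredients are borrowed. The use of $L^2_tL^{2d/(d-2)}_x$ for $u$, with no
dispersive estimate for $n$, comes from \cite{BGHN,KaTs}. Our norm for $u$ is that of
\cite{CHN} with their parameters $a=b=0$, and our norm for $n$ is a simplified form of
theirs. The introduction of \cite{CHN} also explains heuristically that the
Schr\"odinger Duhamel operator acts like $N^{-2}$ on a high-low product. Trading the
Laplacian for a time derivative is a device of T.~Kato \cite{Kato}, which Ozawa and
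Tsutsumi \cite{OT} applied to smoother solutions of \eqref{Z}. One may view
\eqref{idS} and \eqref{idW} as the normal form of \cite{GN} with the resonance
function replaced by its leading term. Our contribution is the observation that this
crude version suffices at the critical exponent, and the short proof that results.

Section 2 contains the notation and the estimates for dyadic pieces. These are summed
in Section 3, and Theorem \ref{main} is proved in Section 4.

\section{Notations and preliminary lemmas}

Throughout, $d,k,l$ and $\cH^l$ are as in Theorem \ref{main}, so $k=l+1/2$ and
$l\ge0$. The parameter $a\ge0$ measures additional regularity. It is needed only for
persistence, and may be taken to be $0$ on a first reading. Constants in $\lec$ depend
only on $d$ and $a$. We put $\cH^{l+a}:=(1-\Delta)^{-a/2}\cH^l$. By the Sobolev
inequality,
\[
 H^{l+a}\subset\cH^{l+a}\subset L^{d/2}.
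\]

Time ranges over an interval $J$, which is $\R$ or $[0,T]$. We write $L^pL^q$ for
$L^p_t(J;L^q_x(\R^d))$, and
\[
 r:=\frac{2d}{d-2},\qquad E:=L^2L^r,\qquad E':=L^2L^{r'} .
\]
The H\"older inequality will be used with
\[
 \frac1d+\frac1r=\frac12,\qquad \frac12+\frac1d=\frac2d+\frac1r=\frac1{r'} .
\]
Note that $r\le d$, since $d\ge4$.

The letters $M,N$ denote numbers in $\{1,2,4,\dots\}$. Fix a radial real function
$\chi\in C_0^\I(\R^d)$ which equals $1$ for $|\xi|\le1$ and $0$ for $|\xi|\ge2$. Let
$P_{\le N}$ be the multiplier with symbol $\chi(\xi/N)$. Put $P_1:=P_{\le1}$,
$P_N:=P_{\le N}-P_{\le N/2}$ for $N\ge2$, and $u_N:=P_Nu$. The \emph{spectrum} of a
function is the support of its Fourier transform in $x$. For $f$ with spectrum in
$|\xi|\lec N$ and $1\le p\le q\le\I$, we have the Bernstein inequalities
\[
 \|f\|_{L^q}\lec N^{d/p-d/q}\|f\|_{L^p},\qquad \|\Delta f\|_{L^p}\lec N^2\|f\|_{L^p}.
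\]
If the spectrum lies in $N/2\le|\xi|\le2N$, then also
$\|\Delta^{-1}f\|_{L^p}\lec N^{-2}\|f\|_{L^p}$. In particular, passing from $L^{r'}$ to
$L^2$, or from $L^2$ to $L^r$, costs one factor $N$.

Let $S(t):=e^{it\Delta}$ and $W_\pm(t):=e^{\mp it\om}$. The Duhamel operators
\[
 I_SF(t):=-i\int_0^tS(t-t')F(t')\,dt',\qquad
 I_\pm F(t):=-i\int_0^tW_\pm(t-t')F(t')\,dt'
\]
satisfy $LI_SF=F$ and $L_\pm I_\pm F=F$. For $g\in H^1_{loc}(J;L^2)$ with bounded
spectrum,
\begin{equation}\label{exact}
 I_SLg=g-S(t)g(0),\qquad I_\pm L_\pm g=g-W_\pm(t)g(0).
\end{equation}

\begin{defn}
Put
\[
 \|u\|_{X_N}:=\|u\|_{L^\I L^2}+\|u\|_E+N^{-1}\|Lu\|_{L^2L^2}.
\]
For $s\ge k$ and $\sigma\ge l$, let $X^s(J)$ and $Y_\pm^\sigma(J)$ be the spaces of
$u\in C(J;H^s)$ and of $n\in C(J;\cH^\sigma)$ with finite norms
\[
 \|u\|_{X^s}:=\Bigl(\sum_NN^{2s}\|u_N\|_{X_N}^2\Bigr)^{1/2},\qquad
 \|n\|_{Y^\sigma_\pm}:=\|n\|_{L^\I\cH^\sigma}+\|L_\pm n\|_{L^2H^{\sigma-1}} .
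\]
When $J=\R$ we also require that the \emph{profiles} $S(-t)u(t)$ and $W_\pm(-t)n(t)$
converge, in $H^s$ and $\cH^\sigma$ respectively, as $t\to+\I$ and as $t\to-\I$.
\end{defn}

These are Banach spaces. Indeed, the norms control $L^\I H^s$ and $L^\I\cH^\sigma$, and
both continuity and convergence of the profile pass to uniform limits.

We quote the endpoint Strichartz estimate of Keel and Tao \cite{KeelTao}.

\begin{prop}\label{Str}
Uniformly in $J$ and in intervals $J'\subset J$,
\begin{gather*}
 \|S(t)f\|_{L^\I L^2\cap E}\lec\|f\|_{L^2},\qquad
 \|I_SF\|_{L^\I L^2\cap E}\lec\|F\|_{E'},\\
 \Bigl\|\int_{J'}S(-t)F(t)\,dt\Bigr\|_{L^2}\lec\|F\|_{L^2(J';L^{r'})}.
\end{gather*}
\end{prop}

The next lemma collects all that we need about the low frequency factor.

\begin{lem}\label{low}
Let $u\in X^k$ and $\|u_M\|_{X_M}\le1$. Then
\begin{gather*}
 \|u_M\|_{L^2L^d}\lec M^l,\qquad
 \|u_M\|_{L^2L^\I}+\|u_M\|_{L^\I L^d}\lec M^{l+1},\\
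 \|u_M\|_{L^\I L^\I}+\|\p_tu_M\|_{L^2L^d}\lec M^{l+2}.
\end{gather*}
If $J=\R$, then $\|u_M(t)\|_{L^\I}\to0$ as $|t|\to\I$.
\end{lem}

\begin{proof}
We have $d/r=l+1$ and $d/2=l+2$. The four bounds on $u_M$ therefore follow by
Bernstein from the norms in $E$ and $L^\I L^2$. Since $i\p_t=L-\Delta$,
\[
 \|\p_tu_M\|_{L^2L^d}\lec M^{l+1}\|Lu_M\|_{L^2L^2}+M^2\|u_M\|_{L^2L^d}\lec M^{l+2}.
\]
If $J=\R$, this shows $u_M\in H^1(\R;L^d)$. So $u_M(t)\to0$ in $L^d$, and by Bernstein
in $L^\I$.
\end{proof}

\begin{rem}\label{conv}
Suppose that $\sum_NN^{2k}(\|u_N\|_E^2+\|v_N\|_E^2)<\I$ and $n\in L^\I\cH^l$. Since
$k>l\ge0$, the series $\sum_Mu_M$ and $\sum_Nv_N$ converge absolutely in
$E\cap L^2L^d$. Hence $nu=\sum_Mnu_M$ in $E'$ and $u\bar v=\sum_{M,N}u_M\ol{v_N}$ in
$L^1L^2$. This defines the Duhamel terms below and justifies their dyadic expansion.
\end{rem}

The following two lemmas are the core of the proof. In both, the factors that we
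differentiate have bounded spectrum and belong to $H^1_{loc}(J;L^2)$, so the product
rule and \eqref{exact} apply.

\begin{lem}\label{dyS}
Let $n\in Y^{l+a}_\pm$, $u\in X^k$ and $F:=P_N(nu_M)$. Then
\begin{equation}\label{dyS1}
 \|I_SF\|_{X_N}\lec\|n\|_{Y^l_\pm}\|u_M\|_{X_M}.
\end{equation}
If $M\le N/8$, then
\begin{equation}\label{dyS2}
 \|I_SF\|_{X_N}\lec N^{-a}\Bigl(\frac MN\Bigr)^{l+1}\|n\|_{Y^{l+a}_\pm}\|u_M\|_{X_M}.
\end{equation}
If $J=\R$, the profile of $I_SF$ converges in $L^2$ as $t\to\pm\I$.
\end{lem}

\begin{proof}
By Bernstein and H\"older,
\begin{equation}\label{easyS}
 N^{-1}\|F\|_{L^2L^2}\lec\|F\|_{E'}\lec\|n\|_{L^\I L^{d/2}}\|u_M\|_E .
\end{equation}
Proposition \ref{Str} now gives \eqref{dyS1} and the convergence of the profile.

Let $M\le N/8$, and normalize $\|n\|_{Y^{l+a}_\pm}=N^a$ and $\|u_M\|_{X_M}=1$. The
spectrum of $u_M$ lies in $|\xi|\le N/4$, so $F=P_N(\ti nu_M)$ with
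$\ti n:=(P_{\le4N}-P_{\le N/8})n$. The spectrum of $\ti n$ lies in
$1\le N/8\le|\xi|\le8N$. For either choice of $\cH^l$ we thus have
\[
 \|\ti n\|_{L^\I L^2}\lec N^{-l},\qquad
 \|\om\ti n\|_{L^\I L^2}+\|L_\pm\ti n\|_{L^2L^2}\lec N^{1-l}.
\]
By Lemma \ref{low} and $i\p_t\ti n=L_\pm\ti n\pm\om\ti n$,
\begin{align}
 \|F\|_{L^2L^2}&\lec\|\ti n\|_{L^\I L^2}\|u_M\|_{L^2L^\I}\lec N^{-l}M^{l+1},
 \label{F22}\\
 \|F\|_{L^\I L^2}&\lec\|\ti n\|_{L^\I L^2}\|u_M\|_{L^\I L^\I}\lec N^{-l}M^{l+2},\notag\\
 \|\p_tF\|_{E'}&\lec\|L_\pm\ti n\|_{L^2L^2}\|u_M\|_{L^\I L^d}
   +\|\om\ti n\|_{L^\I L^2}\|u_M\|_{L^2L^d}\notag\\
 &\qquad+\|\ti n\|_{L^\I L^2}\|\p_tu_M\|_{L^2L^d}\lec N^{1-l}M^{l+1}.\notag
\end{align}
By \eqref{idS} and \eqref{exact},
\begin{equation}\label{repS}
 I_SF=g-S(t)g(0)+I_SR,\qquad g:=\Delta^{-1}F,\quad R:=-i\p_tg .
\end{equation}
We apply Proposition \ref{Str} to the last two terms, and use
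$\|g\|_E\lec N\|g\|_{L^2L^2}$ and $LI_SF=F$. This gives
\[
 \|I_SF\|_{X_N}\lec N^{-1}\|F\|_{L^2L^2}+N^{-2}\|F\|_{L^\I L^2}+N^{-2}\|\p_tF\|_{E'}
 \lec(M/N)^{l+1},
\]
which is \eqref{dyS2}.
\end{proof}

\begin{lem}\label{dyW}
Let $u,v\in X^k$ and $M\le N$. Let $G$ be $u_M\ol{v_N}$ or its complex conjugate. Then
\begin{equation}\label{dyW1}
 N\|I_\pm G\|_{L^\I L^2}+\|G\|_{L^2L^2}\lec M^{l+1}\|u_M\|_{X_M}\|v_N\|_{X_N}.
\end{equation}
If $J=\R$, the profile of $I_\pm G$ converges in $L^2$ as $t\to+\I$ and as $t\to-\I$.
\end{lem}

\begin{proof}
Since $\ol{I_\pm G}=-I_\mp\ol G$, we may take $G=u_M\ol{v_N}$. Normalize
$\|u_M\|_{X_M}=\|v_N\|_{X_N}=1$. By Lemma \ref{low},
\begin{equation}\label{G22}
 \|G\|_{L^2L^2}\le\|u_M\|_{L^2L^\I}\|v_N\|_{L^\I L^2}\lec M^{l+1}.
\end{equation}
We claim that $G=L_\pm g+R$ with
\begin{equation}\label{gR}
 \|g\|_{L^\I L^2}+\|R\|_{L^1L^2}\lec M^{l+1}N^{-1},
\end{equation}
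and with $g(t)\to0$ in $L^2$ as $|t|\to\I$ if $J=\R$. The lemma then follows from
\begin{equation}\label{repW}
 I_\pm G=g-W_\pm(t)g(0)+I_\pm R
\end{equation}
and the unitarity of $W_\pm(t)$.

If $M=N$, take $g=0$ and $R=G$, for which
$\|R\|_{L^1L^2}\le\|u_M\|_{L^2L^d}\|v_N\|_E\lec M^l$.

If $M<N$, then $N\ge2$, and $w:=\Delta^{-1}v_N$ satisfies $\|w\|_{X_N}\lec N^{-2}$. By
\eqref{idW} we can take
\[
 g:=u_M\bar w,\qquad R:=u_M\ol{Lw}-i(\p_tu_M)\bar w\pm\om g .
\]
The spectrum of $g$ lies in $|\xi|\le4N$. Lemma \ref{low} gives
\begin{align*}
 \|R\|_{L^1L^2}&\lec\|u_M\|_{L^2L^\I}\|Lw\|_{L^2L^2}
   +\bigl(\|\p_tu_M\|_{L^2L^d}+N\|u_M\|_{L^2L^d}\bigr)\|w\|_E\\
 &\lec M^{l+1}N^{-1}+(M^{l+2}+NM^l)N^{-2}\lec M^{l+1}N^{-1}.
\end{align*}
Finally $\|g(t)\|_{L^2}\lec N^{-2}\|u_M(t)\|_{L^\I}$. By Lemma \ref{low} again, this is
$\lec M^{l+2}N^{-2}$, and it tends to $0$ as $|t|\to\I$ if $J=\R$.
\end{proof}

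\section{Bilinear estimates}

It remains to sum two geometric series.

\begin{prop}\label{BE}
Let $u,v\in X^{k+a}$ and $n\in Y^{l+a}_\pm$. Then $I_S(nu)\in X^{k+a}$ and
$\om I_\pm(u\bar v)\in Y^{l+a}_\pm$, and uniformly in $J$,
\begin{align}
 \|I_S(nu)\|_{X^{k+a}}&\lec\|n\|_{Y^l_\pm}\|u\|_{X^{k+a}}
   +\|n\|_{Y^{l+a}_\pm}\|u\|_{X^k},\label{BES}\\
 \|\om I_\pm(u\bar v)\|_{Y^{l+a}_\pm}&\lec\|u\|_{X^k}\|v\|_{X^{k+a}}
   +\|u\|_{X^{k+a}}\|v\|_{X^k}.\label{BEW}
\end{align}
\end{prop}

\begin{proof}
Use \eqref{dyS1} for $M\ge N/4$ and \eqref{dyS2} for $M\le N/8$. Since $l+1-k=1/2$,
\begin{equation}\label{sumS}
\begin{split}
 N^{k+a}\|P_NI_S(nu)\|_{X_N}
 &\lec\|n\|_{Y^l_\pm}\sum_{M\ge N/4}\Bigl(\frac NM\Bigr)^{k+a}M^{k+a}\|u_M\|_{X_M}\\
 &\quad+\|n\|_{Y^{l+a}_\pm}\sum_{M\le N/8}\Bigl(\frac MN\Bigr)^{1/2}M^k\|u_M\|_{X_M}.
\end{split}
\end{equation}
As $k>0$, Young's inequality for sequences gives \eqref{BES}.

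Next let $G$ be as in Lemma \ref{dyW}. Its spectrum lies in $|\xi|\le4N$, and
$L_\pm\om I_\pm G=\om G$. Hence
\begin{equation}\label{sumW}
\begin{split}
 \|\om I_\pm G\|_{Y^{l+a}_\pm}
 &\lec N^{l+a}\bigl(N\|I_\pm G\|_{L^\I L^2}+\|G\|_{L^2L^2}\bigr)\\
 &\lec\Bigl(\frac MN\Bigr)^{1/2}\,M^k\|u_M\|_{X_M}\;N^{k+a}\|v_N\|_{X_N}.
\end{split}
\end{equation}
By the Young and Cauchy--Schwarz inequalities, the sum over $M\le N$ is
$\lec\|u\|_{X^k}\|v\|_{X^{k+a}}$. The remaining terms of $u\bar v$ are the conjugates
of $v_M\ol{u_N}$ with $M<N$, and they are summed in the same way. This proves
\eqref{BEW}.

Each dyadic term has bounded spectrum and is continuous in time. If $J=\R$, its profile
converges by Lemma \ref{dyS} or \ref{dyW}. The series converge uniformly in time, in
$H^{k+a}$ and $H^{l+a}$ respectively, so their sums have the same two properties.
\end{proof}

The following corollary is needed only for the uniqueness of large solutions.

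\begin{cor}\label{short}
Fix $n\in Y^l_\pm([0,T])$ and $f\in X^k([0,T])$. As $\tau\to0$, the operator norms of
\[
 v\mapsto I_S(nv),\qquad v\mapsto\om I_\pm(f\bar v),\qquad v\mapsto\om I_\pm(v\bar f)
\]
tend to $0$. Here $v\in X^k([0,\tau])$, and the target is $X^k([0,\tau])$ for the first
map and $Y^l_\pm([0,\tau])$ for the other two.
\end{cor}

\begin{proof}
As $K\to\I$, we have $P_{\le K}f\to f$ in $X^k([0,T])$. Also $P_{\le K}n\to n$ in
$Y^l_\pm([0,T])$, because $n([0,T])$ is compact in $\cH^l$. By Proposition \ref{BE} we
may therefore assume that $n$ and $f$ have spectrum in a fixed ball $|\xi|\le K$. Let
$\tau\le\min(1,T)$.

Every $x$-derivative of $n$ is now bounded, so multiplication by $n$ is bounded on
$H^k$. The first estimate of Proposition \ref{Str} and Minkowski's inequality give
\[
 \|I_S(nv)\|_{X^k}\lec\|nv\|_{L^2H^k}\le C(n)\tau^{1/2}\|v\|_{X^k}.
\]

For the other two maps, expand the product into the pieces formed from $f_M$ and
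$v_N$. Only $M\le2K$ occur. Let $\Lambda\ge2K$. By \eqref{sumW}, the pieces with
$N\ge\Lambda$ contribute $\lec(K/\Lambda)^{1/2}\|f\|_{X^k}\|v\|_{X^k}$. Each of the
finitely many other pieces $G$ satisfies
\[
 \|\om I_\pm G\|_{Y^l_\pm}\le C(\Lambda)\tau^{1/2}\|G\|_{L^\I L^2}
 \le C'(\Lambda)\tau^{1/2}\|f\|_{X^k}\|v\|_{X^k}.
\]
Choose $\Lambda$ large, and then $\tau$ small.
\end{proof}

\section{The proof of the main theorem}

Put
\[
 D^a:=H^{k+a}\times\cH^{l+a}\times\cH^{l+a},\qquad
 Z^a(J):=X^{k+a}(J)\times Y^{l+a}_+(J)\times Y^{l+a}_-(J),
\]
each with the sum of the three norms. Write $U=(u,n_+,n_-)$, $V=(v,m_+,m_-)$ and
$U_0=(u_0,n_{+0},n_{-0})$. The integral form of \eqref{redn} is
\begin{equation}\label{IE}
 U=\mathcal SU_0+B(U,U),
\end{equation}
where
\begin{align*}
 \mathcal SU_0&:=\bigl(S(t)u_0,\,W_+(t)n_{+0},\,W_-(t)n_{-0}\bigr),\\
 B(U,V)&:=\bigl(\tfrac12I_S((n_++n_-)v),\ \om I_+(u\bar v),\ -\om I_-(u\bar v)\bigr).
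\end{align*}

\begin{prop}\label{wp}
There is $\de>0$ such that the following hold.

\noindent(i) (existence) If $\|U_0\|_{D^0}\le\de$, then \eqref{IE} has a solution
$U\in Z^0(\R)\subset C(\R;D^0)$ with $\|U\|_{Z^0}\lec\|U_0\|_{D^0}$.

\noindent(ii) (uniqueness) For any $T>0$ and any $U_0\in D^0$, small or not, there is at
most one solution $U\in C([0,T];D^0)$ of \eqref{IE} such that
\begin{equation}\label{class}
 \sum_NN^{2k}\|u_N\|_{L^\I L^2\cap E}^2<\I .
\end{equation}

\noindent(iii) (continuous dependence) The map $U_0\mapsto U$ of (i) is Lipschitz from
the ball $\|U_0\|_{D^0}\le\de$ to $Z^0(\R)$.

\noindent(iv) (persistence) For each $a\ge0$ there is $\de(a)\in(0,\de]$ such that
$U\in Z^a(\R)\subset C(\R;D^a)$ whenever $U_0\in D^a$ and $\|U_0\|_{D^0}\le\de(a)$.
\end{prop}

\begin{rem}
The system is invariant under $U(t)\mapsto\ol{U(-t)}$, so (ii) also holds on $[-T,0]$.
\end{rem}

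\begin{prop}[scattering]\label{scat}
For the solution in Proposition \ref{wp} (i) there are $U_{+\I},U_{-\I}\in D^0$ such
that $\|U(t)-(\mathcal SU_{\pm\I})(t)\|_{D^0}\to0$ as $t\to\pm\I$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{wp}]
By Propositions \ref{Str} and \ref{BE}, there is a constant $C$ with
\begin{equation}\label{abs}
 \|\mathcal SU_0\|_{Z^0}\le C\|U_0\|_{D^0},\qquad
 \|B(U,V)\|_{Z^0}\le C\|U\|_{Z^0}\|V\|_{Z^0}.
\end{equation}
Let $\de:=1/(8C^2)$. If $\|U_0\|_{D^0}\le\de$, the right side of \eqref{IE} maps the
closed ball of radius $2C\de$ in $Z^0(\R)$ into itself, with Lipschitz constant at most
$4C^2\de=1/2$. It therefore has a fixed point. Two such fixed points satisfy
$\|U-U'\|_{Z^0}\le2C\|U_0-U_0'\|_{D^0}$. This proves (iii) and, with $U_0'=0$, (i).

For (iv), give $Z^a$ the equivalent norm $\|\cdot\|_{Z^0}+\e\|\cdot\|_{Z^a}$, and $D^a$
the norm $\|\cdot\|_{D^0}+\e\|\cdot\|_{D^a}$. Each product on the right of \eqref{BES}
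and \eqref{BEW} contains only one higher norm. So \eqref{abs} holds for the new norms,
with a constant $C_a\ge C$ independent of $\e>0$. Let $\de(a):=1/(16C_a^2)$, and choose
$\e$ with $\e\|U_0\|_{D^a}\le\de(a)$. The argument above shows that the Picard iterates
starting from $0$ converge in $Z^a(\R)$. Their limit is the solution of (i).

For (ii), we first check that a solution in the class \eqref{class} lies in
$Z^0([0,T])$. Put $\alpha_M:=\|u_M\|_{L^\I L^2\cap E}$. The bounds \eqref{easyS},
\eqref{F22} and \eqref{G22} involve no time derivative, and they give
\begin{align*}
 N^{-1}\|P_N(n_\pm u_M)\|_{L^2L^2}
   &\lec\min\{1,(M/N)^{l+1}\}\|n_\pm\|_{L^\I\cH^l}\,\alpha_M,\\
 \|u_M\ol{u_N}\|_{L^2L^2}&\lec M^{l+1}\alpha_M\alpha_N\qquad(M\le N).
\end{align*}
Summing as in \eqref{sumS} and \eqref{sumW}, we obtain $(n_++n_-)u\in L^2H^{k-1}$ and
$|u|^2\in L^2H^l$. By \eqref{redn}, $Lu\in L^2H^{k-1}$ and $L_\pm n_\pm\in L^2H^{l-1}$,
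as required.

Now let $U,U'\in Z^0([0,T])$ be solutions with the same data. The difference $v:=u-u'$
satisfies
\[
 v=\frac12\sum_\pm\bigl(I_S(n_\pm v)+I_S((n_\pm-n'_\pm)u')\bigr),\qquad
 n_\pm-n_\pm'=\pm\om I_\pm\bigl(u\bar v+v\ol{u'}\bigr).
\]
By Corollary \ref{short} and \eqref{BES}, as $\tau\to0$,
\[
 \|v\|_{X^k([0,\tau])}\le o(1)\bigl(1+\|u'\|_{X^k([0,T])}\bigr)\|v\|_{X^k([0,\tau])}.
\]
Hence $U=U'$ on some $[0,\tau]$ with $\tau>0$. The same argument applies from any time
$t_0<T$ at which $U(t_0)=U'(t_0)$. By continuity, $U=U'$ on $[0,T]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{scat}]
By the definition of $Z^0(\R)$, the profile of $U$ has limits $U_{\pm\I}$ in $D^0$. The
free flows are unitary on $D^0$, and the claim follows.
\end{proof}

Theorem \ref{main} is now proved. We finish by recovering the formulation of
\cite[Proposition 4.1]{KaTs}. For $h:\R\to L^2$ put
\[
 \|h\|_{V^2}:=\sup_t\|h(t)\|_{L^2}
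 +\sup_{t_0<\dots<t_m}\Bigl(\sum_{j=1}^m\|h(t_j)-h(t_{j-1})\|_{L^2}^2\Bigr)^{1/2},
\]
and let $\|u\|_{V^2_S}$ and $\|n\|_{V^2_{W_\pm}}$ be the $V^2$ norms of the profiles. Up
to equivalence, the solution norms of \cite{KaTs} are
\begin{equation}\label{KTnorm}
 \Bigl(\sum_NN^{2(k+a)}\bigl(\|u_N\|_{V^2_S}+\|u_N\|_E\bigr)^2\Bigr)^{1/2},\qquad
 \Bigl(\sum_KK^{2(l+a)}\|P_Kn_\pm\|_{V^2_{W_\pm}}^2\Bigr)^{1/2}.
\end{equation}
In the case $\cH^l=\dot H^l$, only $a=0$ is considered there, and the second sum runs
over the homogeneous dyadic decomposition, $K\in2^\Z$. The spaces on $[0,T]$ consist of
restrictions of continuous functions for which these norms are finite and whose
profiles vanish at $-\I$.

\begin{prop}\label{V2}
Proposition \ref{wp} holds on every interval $[0,T]$ with the spaces of \cite{KaTs} in
place of $Z^a(\R)$ and of the class \eqref{class}. The constants are independent of $T$.
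\end{prop}

\begin{proof}
These spaces are contained in the class \eqref{class}, so uniqueness is already known.
For the other statements it is enough to prove Proposition \ref{BE} on $\R$ with the
norms \eqref{KTnorm} on the left sides. Indeed, $\mathcal SU_0$ has a constant profile,
so we can apply that estimate to \eqref{IE} and to the difference of two solutions.
Multiplication by a monotone continuous cutoff, equal to $0$ for $t\le-1$ and to $1$ for
$t\ge0$, is bounded on $V^2$ and gives the required extensions from $[0,T]$.

We use an elementary interpolation inequality: for $h\in H^1_{loc}(\R;L^2)$ and $s<t$,
\begin{equation}\label{var}
 \|h(t)-h(s)\|_{L^2}^2\le4\int_s^t\|h\|_{L^2}\|\p_th\|_{L^2}\,dt' .
\end{equation}
To see it, choose a unit vector $e$ such that $\phi:=\operatorname{Re}\langle h,e\rangle$
satisfies $\phi(t)-\phi(s)=\|h(t)-h(s)\|_{L^2}$. Then use
$(x-y)^2\le2\bigl|x|x|-y|y|\bigr|$ for real $x,y$, and $(\phi|\phi|)'=2|\phi|\phi'$.
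Summing \eqref{var} over a partition, we get
\begin{equation}\label{var2}
 \|g\|_{V^2_S}^2\lec\|g\|_{L^\I L^2}^2+\int_\R\|g\|_{L^2}\|Lg\|_{L^2}\,dt,
\end{equation}
and likewise for $V^2_{W_\pm}$ and $L_\pm$. Moreover,
\begin{equation}\label{var3}
 \|I_SR\|_{V^2_S}\lec\|R\|_{E'},\qquad\|I_\pm R\|_{V^2_{W_\pm}}\lec\|R\|_{L^1L^2}.
\end{equation}
The first bound follows by applying the last estimate of Proposition \ref{Str} on each
interval of a partition and adding the squares. The second is the triangle inequality.

In Lemma \ref{dyS}, \eqref{easyS} and \eqref{var3} give \eqref{dyS1} with
$\|I_SF\|_{V^2_S}$ on the left. For \eqref{dyS2}, keep the normalization of its proof
and put $\theta:=(M/N)^{l+1}$. That proof shows that the functions in \eqref{repS} obey
\[
 \|g\|_{L^\I L^2}+N\|g\|_{L^2L^2}+\|R\|_{E'}\lec\theta .
\]
By Bernstein, also $\|Lg\|_{L^2L^2}\lec\|F\|_{L^2L^2}+N\|R\|_{E'}\lec N\theta$. Hence
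$\|I_SF\|_{V^2_S}\lec\theta$ by \eqref{var2} and \eqref{var3}. The summation
\eqref{sumS} is unchanged.

In Lemma \ref{dyW}, we have $g=0$ or
$\|g\|_{L^2L^2}\le\|u_M\|_{L^2L^\I}\|w\|_{L^\I L^2}\lec M^{l+1}N^{-2}$. Since
$L_\pm g=G-R$, \eqref{G22} and \eqref{gR} give
\[
 \int_\R\|g\|_{L^2}\|L_\pm g\|_{L^2}\,dt
 \le\|g\|_{L^2L^2}\|G\|_{L^2L^2}+\|g\|_{L^\I L^2}\|R\|_{L^1L^2}\lec(M^{l+1}N^{-1})^2 .
\]
By \eqref{repW}, \eqref{var2} and \eqref{var3}, the bound \eqref{dyW1} therefore holds
with $V^2_{W_\pm}$ in place of $L^\I L^2$. In either dyadic decomposition,
$P_K\om I_\pm G$ vanishes for $K>8N$, and its $V^2_{W_\pm}$ norm is
$\lec K\|I_\pm G\|_{V^2_{W_\pm}}$. So the second norm in \eqref{KTnorm}, applied to
$\om I_\pm G$, is $\lec N^{l+a+1}\|I_\pm G\|_{V^2_{W_\pm}}$. This is bounded by the
right side of \eqref{sumW}, and we sum as before.
\end{proof}

\end{document}
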